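\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ord}{ord}
\newcommand{\fix}{\mathsf F}
\newcommand{\orbit}{\mathsf O}
\newcommand{\mertens}{\mathsf M}
\newcommand{\bigo}{\operatorname{O}}
\newcommand{\littleo}{\operatorname{o}}
\newcommand{\NN}{\mathbb N}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An elementary construction of exotic orbit growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Baier, Jaidee,
Stevens and Ward on continua of orbit-growth rates for ergodic
automorphisms of one-dimensional solenoids. One construction realizes
every increasing, unbounded, concave and sublinear function
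of~$\log N$ as the growth rate of a dynamical Mertens sum.
\end{abstract}

\maketitle

\section{Introduction}

How freely can the closed orbits of a compact group automorphism be
prescribed? On totally disconnected groups, with no requirement of
ergodicity, many growth rates have been constructed by
Ward~\cite{Ward} and by Haynes and White~\cite{HW}. For ergodic
automorphisms of connected groups the question becomes tractable after
averaging. If~$T$ has topological entropy~$h$, and has~$\orbit_T(n)$
closed orbits of length~$n$, then its \emph{dynamical Mertens sum} is
\[
\mertens_T(N)=\sum_{n\le N}\orbit_T(n)\,{\rm e}^{-hn}.
\]
Baier, Jaidee, Stevens and Ward~\cite{BJSW} proved that each of the
following occurs for an ergodic automorphism of a one-dimensional
solenoid with entropy~$\log2$ (see also the survey~\cite{MSW}):
\begin{itemize}
\item $\mertens_T(N)\sim k\log N$, for any~$k\in(0,1)$;
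\item $\mertens_T(N)\sim k(\log N)^\delta$, for any~$\delta\in(0,1)$
and~$k>0$;
\item $\mertens_T(N)\sim k(\log\log N)^r$, for any~$r\in\NN$ and~$k>0$.
\end{itemize}

Their proof reduces the problem to finding a set of integers, closed
under taking divisors, whose reciprocal sum grows at the required
rate. The three scales are then treated separately. The second uses a
mean value theorem for multiplicative
functions~\cite[Theorem~A.5]{FI}. To make the resulting Euler product
equal to~$k$, a set of primes is built by a long induction resting on
the prime number theorem with error term. The third uses Landau's
asymptotic for the number of integers with~$r$ prime factors.

We keep the reduction, and replace the last two constructions by a
single one: retain an integer when it has no prime factor below a
threshold, and let the threshold rise with the integer. The local
density of the set can then be chosen directly, so there is no leading
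constant to compute or to correct. No mean value theorem or Tauberian
theorem is involved, and the only facts needed about the distribution
of primes come from Euler's product and the factorization of a
factorial. The reduction and the first scale are also proved in full,
so that no result of~\cite{BJSW} is assumed.

\section{The systems and the results}

For a set~$S$ of primes containing~$2$,
let~$R_S=\mathbb Z[\frac1p:p\in S]$ and let~$T_S$ be the automorphism
of the one-dimensional solenoid~$\widehat{R_S}$ dual to multiplication
by~$2$. It is ergodic, since multiplication by~$2$ has no non-zero
periodic point in~$R_S$, and its entropy is~$\log2$
(see~\cite{LW}). By duality, the number of points fixed by~$T_S^n$ is
the index of~$(2^n-1)R_S$ in~$R_S$ (see~\cite{CEW}), namely
\begin{equation}\label{eq:fix}
\fix_S(n)=(2^n-1)\,w_S(n),\qquad\text{where }\
w_S(n)=\prod_{p\in S}p^{-\ord_p(2^n-1)}\in(0,1].
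\end{equation}
Here and below the subscript~$S$ stands for~$T_S$.

The first two statements are Theorems~1 and~2 of~\cite{BJSW}; we use
the numbering of the arXiv version throughout.

\begin{theorem}\label{thm:finite}
For finite~$S$ there are constants~$k_S$ and~$C_S$ with
\[
\mertens_S(N)=k_S\log N+C_S+\bigo(N^{-1}),
\]
and the numbers~$k_S$ form a dense subset of~$[0,1]$.
\end{theorem}

\begin{theorem}\label{thm:log}
Let~$0<k<1$. Then~$\mertens_S(N)\sim k\log N$ for some set~$S$ that
contains infinitely many primes and omits infinitely many.
\end{theorem}

The slower scales all come from the next result, which we have not
seen elsewhere.

\begin{theorem}\label{thm:concave}
Let~$G:[t_0,\infty)\to\mathbb R$ be continuous, increasing and
concave, with~$G(t)\to\infty$ and~$G(t)=\littleo(t)$ as~$t\to\infty$.
Then there is a set~$S$ with
\[
\mertens_S(N)\sim G(\log N).
\]
\end{theorem}

Taking~$G(t)=kt^\delta$ on~$[1,\infty)$, or~$G(t)=k(\log t)^r$
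on~$[{\rm e}^r,\infty)$, gives Theorems~4 and~5 of~\cite{BJSW}, with~$r$
no longer required to be an integer.

\begin{corollary}
Let~$k>0$, $0<\delta<1$ and~$r>0$. There are sets~$S$ and~$S'$ with
\[
\mertens_S(N)\sim k(\log N)^\delta
\qquad\text{and}\qquad
\mertens_{S'}(N)\sim k(\log\log N)^r.
\]
\end{corollary}

Section~\ref{S:estimates} contains the reduction to sets of integers.
The three theorems are then proved, independently of one another, in
Sections~\ref{S:finite}--\ref{S:sublog}, with one estimate postponed
to Section~\ref{S:rough}. We do not revisit the supplementary examples
of~\cite{BJSW}, such as those with a bounded Mertens sum or an
explicit transcendental constant.

\subsubsection*{Notation}
The letters~$p$ and~$\ell$ denote primes. For odd~$q$ we write~$m_q$
for the order of~$2$ modulo~$q$, so that~$q\mid 2^n-1$ exactly
when~$m_q\mid n$. For odd~$p$ we have~$\log_2p<m_p<p$.
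For~$A\subseteq\NN$ and~$x>0$ put
\[
H_A(x)=\sum_{n\in A,\ n\le x}\frac1n,\qquad H=H_{\NN}.
\]
Comparison with an integral gives~$\log x\le H(x)\le1+\log x$
for~$x\ge1$, and $H(y)-H(x)\le1+\log(y/x)$ for~$0<x\le y$.

For a set~$Q$ of primes, $D(Q)$ is the set of positive integers with
all their prime factors in~$Q$, $B(Q)$ is the set of those with no
prime factor in~$Q$, and $V(Q)=\prod_{p\in Q}(1-\frac1p)$.
When~$Q=\{p:p\le z\}$ we write~$D_z$, $B_z$ and~$V_z$. Euler's product
gives~$1/V_z=\sum_{d\in D_z}1/d\ge H(z)$, so~$V_z\to0$
as~$z\to\infty$.

\section{Reciprocal sums}\label{S:estimates}

The three lemmas in this section are a shortened form of the reduction
in~\cite[\S3]{BJSW}.

\begin{lemma}\label{lem:weights}
For any~$S$ there is a constant~$C$ with
\[
\mertens_S(N)=\sum_{n\le N}\frac{w_S(n)}n+C+\bigo(2^{-N/2}).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:fix}, at most~$\sum_{d\le n/2}2^d$ of the points fixed
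by~$T_S^n$ have least period smaller than~$n$.
Hence~$n\orbit_S(n)=2^nw_S(n)+\bigo(2^{n/2})$. Divide by~$n2^n$ and
sum.
\end{proof}

Next we need Bang's theorem~\cite{Bang} on primitive divisors. Only
large~$n$ matter here, and for these the classical cyclotomic proof is
very short.

\begin{lemma}\label{lem:bang}
For every sufficiently large~$n$ there is a prime~$p$ with~$m_p=n$.
\end{lemma}

\begin{proof}
The~$n$th cyclotomic polynomial satisfies
\[
\Phi_n(2)=\prod_{d\mid n}(2^d-1)^{\mu(n/d)}
\ge2^{\phi(n)}\prod_{d\ge1}(1-2^{-d})>n
\]
for large~$n$, since~$\phi(n)\ge\sqrt{n/2}$. So some prime~$p$
has~$\ord_p\Phi_n(2)>\ord_pn$. This prime divides~$2^n-1$, so it is
odd and~$m=m_p$ divides~$n$. If~$m<n$, then~$\Phi_n(2)$
divides~$(2^n-1)/(2^m-1)$. However, the binomial theorem gives the
familiar identity $\ord_p(a^t-1)=\ord_p(a-1)+\ord_pt$ for odd~$p$
dividing~$a-1$. With~$a=2^m$ and~$t=n/m$ this
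yields~$\ord_p\Phi_n(2)\le\ord_p(n/m)$, a contradiction.
\end{proof}

Call~$A\subseteq\NN$ \emph{divisor-closed} if it contains every
positive divisor of each of its elements.

\begin{lemma}\label{lem:closed}
Let~$A$ be divisor-closed, and let~$S$ consist of~$2$ and the odd
primes~$p$ with~$m_p\notin A$. Then~$\mertens_S(N)=H_A(N)+\bigo(1)$.
\end{lemma}

\begin{proof}
If~$n\in A$, then every prime~$p$ dividing~$2^n-1$ has~$m_p\mid n$ and
hence~$m_p\in A$, so~$w_S(n)=1$. If~$n\notin A$ is large, then the
prime~$p$ of Lemma~\ref{lem:bang} lies in~$S$,
so~$w_S(n)\le1/p<1/n$. Since~$\sum n^{-2}$ converges,
Lemma~\ref{lem:weights} gives the result.
\end{proof}

Both of our estimates for~$H_A$ start from one identity. Let~$Q$ be a
set of primes with~$V=V(Q)>0$, and write~$D=D(Q)$ and~$B=B(Q)$. Each
positive integer is uniquely a product~$db$ with~$d\in D$
and~$b\in B$, so~$H(x)=\sum_{d\in D}H_B(x/d)/d$.
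As~$\sum_{d\in D}1/d=1/V$, it follows that
\begin{equation}\label{eq:identity}
H_B(x)-VH(x)=V\sum_{d\in D}\frac{H_B(x)-H_B(x/d)}{d}\ \ge\ 0.
\end{equation}
This use of unique factorization is classical; compare the work of
Davenport and Erd\H{o}s~\cite{DE} on sets of multiples.

\section{Finite sets of primes}\label{S:finite}

The expansion in Theorem~\ref{thm:finite} is due to Everest, Miles,
Stevens and Ward~\cite{EMSW}. As in~\cite[\S4]{BJSW}, density comes
from lowering~$k_S$ in small steps, using primes~$p$ with~$m_p$ prime
to approach zero. Viewing~$k_S$ as a mean value removes the need for
any formula for it.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For odd~$p$ we have
\[
p^{-\ord_p(2^n-1)}=1-\sum_{e\ge1,\ m_{p^e}\mid n}\frac{p-1}{p^e}.
\]
Multiplying over the odd primes in~$S$
gives~$w_S(n)=\sum_{d\mid n}c_d$, where the~$c_d$ do not depend on~$n$
and~$\sum_d|c_d|\le2^{|S|}$. Hence
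\[
\sum_{n\le x}w_S(n)=\sum_dc_d\lfloor x/d\rfloor=k_Sx+\bigo(1),
\]
where~$k_S=\sum_dc_d/d$. Thus~$k_S\in[0,1]$ is the mean value
of~$w_S$, and the expansion follows from Lemma~\ref{lem:weights} by
partial summation.

Fix~$y\ge2$. Start from~$S=\{2\}$, for which~$k_S=1$, and adjoin the
primes~$p>y$ in increasing order. Adjoining~$p$ changes~$w_S$ only on
multiples of~$m_p$, so it lowers~$k_S$ by at most~$1/m_p<1/\log_2y$.
If~$y<\ell\le L$, then any prime factor~$p$ of~$2^\ell-1$
has~$m_p=\ell$, so~$y<p<2^L$. Once all the primes in~$(y,2^L)$ have
been adjoined, we therefore have~$w_S(n)<1/y$ whenever~$n$ has a prime
factor in~$(y,L]$. The other integers have density~$V_L/V_y$,
so~$k_S\le1/y+V_L/V_y<2/y$ for large~$L$. Thus~$k_S$ descends from~$1$
to below~$2/y$ in steps smaller than~$1/\log_2y$, and~$y$ is
arbitrary.
\end{proof}

\section{Logarithmic growth}\label{S:log}

Here we use the same sets as~\cite[\S5]{BJSW},
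with~\eqref{eq:identity} in place of the density theorem quoted there.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Run through the primes in increasing order, admitting each to~$Q$
if this keeps the product of the factors~$1-\frac1p$ at least~$k$.
Since~$V_z\to0$, infinitely many primes are rejected, and each
rejected~$p$ shows that~$k\le V(Q)<k/(1-\frac1p)$. So~$V(Q)=k$.

The set~$A=B(Q)$ is divisor-closed, and~$H_A(x)\ge k\log x$
by~\eqref{eq:identity}. For finite~$Q'\subseteq Q$ it is contained
in~$B(Q')$, a periodic set of density~$V(Q')$, so
$\limsup H_A(x)/\log x\le V(Q')$. Letting~$Q'$ increase to~$Q$
gives~$H_A(x)\sim k\log x$, and Lemma~\ref{lem:closed} supplies~$S$.
Both~$A$ and~$\NN\setminus A$ are infinite, so by
Lemma~\ref{lem:bang} the set~$S$ omits infinitely many primes and
contains infinitely many.
\end{proof}

\section{Sublogarithmic growth}\label{S:sublog}

We need one estimate, proved in Section~\ref{S:rough}. The point is
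that its error term does not depend on~$z$.

\begin{proposition}\label{prop:rough}
For every integer~$z\ge2$ and every real~$x\ge1$,
\[
0\le H_{B_z}(x)-V_z\log x\le7.
\]
\end{proposition}

So~$H_{B_z}$, as a function of~$\log x$, stays close to a line of
slope~$V_z$. We follow the graph of~$G$ along chords, taking them long
enough for a bounded error on each to be negligible.

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
For large integers~$j$ define~$x_j$ and~$s_j$ by
\[
G(\log x_j)=j^2,\qquad s_j=\frac{2j+1}{\log x_{j+1}-\log x_j}.
\]
Then~$x_j$ increases to infinity, and the~$s_j$ are the slopes of
consecutive chords of~$G$. They are non-increasing because~$G$ is
concave, and their limit is~$0$ because~$G(t)=\littleo(t)$. Fix~$J$
with~$x_J\ge1$ and~$s_J<1$. For~$j\ge J$ let~$z_j$ be the least
positive integer with~$V_{z_j}\le s_j$. Then~$z_j\ge2$, and~$z_j$ is
non-decreasing and tends to infinity. By minimality,
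\[
s_j\ge V_{z_j}\ge(1-1/z_j)V_{z_j-1}>(1-1/z_j)s_j,
\]
so~$V_{z_j}\sim s_j$. Now put
\[
A=\{n\in\NN:n\le x_J\}\ \cup\
\bigcup_{j\ge J}\bigl(B_{z_j}\cap(x_j,x_{j+1}]\bigr).
\]
This set is divisor-closed. Indeed, if~$d>x_J$ divides an element
of~$B_{z_j}\cap(x_j,x_{j+1}]$, then~$d\in(x_i,x_{i+1}]$ for some~$i$
with~$J\le i\le j$, and~$d\in B_{z_j}\subseteq B_{z_i}$.

By Proposition~\ref{prop:rough},
\[
H_A(x_{j+1})-H_A(x_j)=V_{z_j}(\log x_{j+1}-\log x_j)+\bigo(1)\sim2j+1.
\]
Summing gives~$H_A(x_j)\sim j^2$. For~$x_j\le N<x_{j+1}$, monotonicity
now shows that~$H_A(N)$ and~$G(\log N)$ are
both~$(1+\littleo(1))j^2$. Hence~$H_A(N)\sim G(\log N)$, and
Lemma~\ref{lem:closed} supplies~$S$.
\end{proof}

\section{Integers without small prime factors}\label{S:rough}

With an unspecified constant, Proposition~\ref{prop:rough} is a
standard consequence of the fundamental lemma of the sieve (for which
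see~\cite{FI}), and we claim no novelty for it. The weights~$1/n$ allow
a direct proof.

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Write~$B=B_z$, $D=D_z$ and~$V=V_z$. Since $0\le H(x)-\log x\le1$, it is
enough to show that the quantity in~\eqref{eq:identity} is at
most~$6$.

Let~$d\in D$. The products~$ab$, with~$a\in\{1,\dots,z\}$
and~$b\in B\cap(x/d,x]$, are distinct because each~$a$ lies in~$D$.
They all belong to~$(x/d,xz]$, so
\[
H(z)\bigl(H_B(x)-H_B(x/d)\bigr)\le H(xz)-H(x/d)\le1+\log z+\log d.
\]
As~$H(z)\ge\max\{1,\log z\}$, this
gives~$H_B(x)-H_B(x/d)\le2+\log d/\log z$.

The weights~$V/d$ in~\eqref{eq:identity} have total mass~$1$, and
for~$p\le z$ they give mass~$p^{-e}$ to the multiples of~$p^e$.
Since~$\log d=\sum_{p^e\mid d}\log p$, the sum being over prime powers
with~$e\ge1$, we obtain
\[
H_B(x)-VH(x)\le2+\frac{V}{\log z}\sum_{d\in D}\frac{\log d}{d}
=2+\frac1{\log z}\sum_{p\le z}\frac{\log p}{p-1}.
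\]
The last sum is bounded by Chebyshev's argument. For~$p\le z$ we have
$\ord_p(z!)\ge\lfloor z/p\rfloor\ge\frac{z}{2p}\ge\frac{z}{4(p-1)}$, so
\[
\sum_{p\le z}\frac{\log p}{p-1}\le\frac4z\log z!\le4\log z.
\]
Therefore~$H_B(x)-VH(x)\le6$, as required.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BJSW} S.~Baier, S.~Jaidee, S.~Stevens, and T.~Ward.
\newblock Automorphisms with exotic orbit growth.
\newblock {\em Acta Arith.}, 158(2):173--197, 2013. arXiv:1201.4503.

\bibitem{Bang} A.~S. Bang.
\newblock Taltheoretiske Unders{\o}gelser.
\newblock {\em Tidsskrift for Mathematik (5)}, 4:70--80, 130--137, 1886.

\bibitem{CEW} V.~Chothi, G.~Everest, and T.~Ward.
\newblock {$S$}-integer dynamical systems: periodic points.
\newblock {\em J. Reine Angew. Math.}, 489:99--132, 1997.

\bibitem{DE} H.~Davenport and P.~Erd\H{o}s.
\newblock On sequences of positive integers.
\newblock {\em J. Indian Math. Soc. (N.S.)}, 15:19--24, 1951.

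\bibitem{EMSW} G.~Everest, R.~Miles, S.~Stevens, and T.~Ward.
\newblock Orbit-counting in non-hyperbolic dynamical systems.
\newblock {\em J. Reine Angew. Math.}, 608:155--182, 2007.

\bibitem{FI} J.~Friedlander and H.~Iwaniec.
\newblock {\em Opera de cribro}.
\newblock Amer. Math. Soc. Colloq. Publ.~57, Providence, RI, 2010.

\bibitem{HW} A.~Haynes and C.~White.
\newblock Group automorphisms with prescribed growth of periodic points,
and small primes in arithmetic progressions in intervals.
\newblock arXiv:1309.2562, 2013.

\bibitem{LW} D.~A. Lind and T.~Ward.
\newblock Automorphisms of solenoids and {$p$}-adic entropy.
\newblock {\em Ergodic Theory Dynam. Systems}, 8(3):411--419, 1988.

\bibitem{MSW} R.~Miles, M.~Staines, and T.~Ward.
\newblock Dynamical invariants for group automorphisms.
\newblock arXiv:1306.6030, 2013.

\bibitem{Ward} T.~Ward.
\newblock Group automorphisms with few and with many periodic points.
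\newblock {\em Proc. Amer. Math. Soc.}, 133(1):91--96, 2005.

\end{thebibliography}

\end{document}
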